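# A Short Proof that Graph Burning is W[2]-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph Burning asks whether the vertices of a given graph can be covered by $k$ balls of radii $0,\dots,k-1$. Kobayashi and Otachi proved that this problem is W[2]-complete parameterized by $k$, even on connected graphs. We give a simpler proof, which uses one subdivided incidence graph of a Set Cover instance and one counting argument. It shows that the hardness persists on bipartite 2-degenerate graphs and on every subgraph-closed class that is not nowhere dense. A small modification recovers their kernelization lower bound for vertex cover number. We also shorten their proof of fixed-parameter tractability for clique-width plus the maximum diameter of a component.

## 1 Introduction

Graph burning, due to Bonato, Janssen, and Roshanbin [3], is a process in which one new fire is lit in each round while the older fires advance by one edge. After $k$ rounds, the fires have covered balls of radii $0,\dots,k-1$.

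For a vertex $v$ of a graph $G=(V,E)$, let $N_i[v]$ denote the set of vertices within distance $i$ of $v$. A sequence $(b_0,\dots,b_{k-1})$ of vertices, with repetitions allowed, is a *burning sequence* if $\bigcup_i N_i[b_i]=V$. The problem Graph Burning is to decide, given $(G,k)$, whether such a sequence exists.

### 1.1 Previous work

Graph Burning is NP-complete already on trees [1]. Kare and Reddy [10] asked for its complexity parameterized by $k$. Janssen [9] proved W[2]-completeness for directed acyclic graphs, joining a root to the sets of a Set Cover instance by long directed paths.

Kobayashi and Otachi [11] then proved W[2]-completeness for connected undirected graphs. Their reduction contains a separate copy of the set system for each radius $i\ge2$, with its own clique, connecting paths, and $i+2$ forcing paths. A further gadget handles the radii $0$ and $1$. A downward induction shows that each $b_i$ lies in the part built for it. To our knowledge, no simpler proof has appeared.

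Subdivisions have been used for hardness of approximation. Mondal, Parthiban, Kavitha, and Rajasingh [15] subdivide a Vertex Cover instance and use up the small radii with isolated vertices, or with a long path in the connected case. Martinsson [14] subdivides a Dominating Set instance; see also [12]. His reduction starts from a gap problem, so as it stands it yields W[2]-hardness only with an inapproximability theorem such as that of [13]. Drange et al. [6] reduce Set Cover to distance-$r$ domination on subdivided graphs.

### 1.2 Our results

Our main result, in Section 3, is a simpler proof of the W[2]-completeness theorem of [11]. It uses a single copy of the set system and does not force any radius to a particular place. The only external fact it needs is the W[2]-completeness of Set Cover.

The ingredients come from earlier work. An incidence graph with an extra vertex joined to all sets is a standard gadget for domination problems, and it appears in directed form in [9]. Subdividing edges and wasting the small radii are ideas from [15]. Our contribution is to combine them with lengths for which the elements and the extra vertex are pairwise at distance at least $k$. Then no fire can pass through one of these vertices and reach another, and counting finishes the proof.

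Section 3 also recovers the kernelization lower bound of [11] and extends the hardness to all subgraph-closed classes that are not nowhere dense. Section 2, which is independent of it, shortens the proof of the main algorithmic theorem of [11]. We do not reprove the results of [11] on $P_q$-free graphs or on distance to split graphs.

We refer to [5] for the basic notions of parameterized complexity.

## 2 Positive result

A first-order sentence $\psi$ can be tested on an $n$-vertex graph of clique-width $w$ in time $f(|\psi|,w)\cdot n^{O(1)}$ for a computable function $f$ [4, 16]. The relation "$u$ and $v$ are within distance $i$" is expressed by a first-order formula $\mathrm{dist}_{\le i}(u,v)$ whose length depends only on $i$.

The proof of the next theorem in [11] combines many such tests with a color-coding algorithm for a packing problem. We keep its first step and observe that a single test then suffices.

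**Theorem 2.1** ([11]). *Graph Burning is fixed-parameter tractable parameterized by clique-width plus the maximum diameter $d$ of a connected component.*

*Proof.* Let $G$ have $p$ components. If $p>k$, the answer is no. Otherwise, set $\ell=\min\{k,d\}$ and $t=p-(k-\ell)$, so that $t\le\ell\le d$.

Each of the $k-\ell$ balls with index at least $\ell$ is exactly one component. Hence the answer is yes if and only if balls of radii $0,\dots,\ell-1$ can cover $t$ components entirely. This is trivially possible if $t\le0$. Two vertices share a component exactly when they are within distance $d$, so for $t\ge1$ the condition is

$$
\exists b_0,\dots,b_{\ell-1},c_1,\dots,c_t\ \Bigl[\bigwedge_{j<j'}\neg\,\mathrm{dist}_{\le d}(c_j,c_{j'})\ \wedge\ \forall v\,\Bigl(\bigvee_j \mathrm{dist}_{\le d}(v,c_j)\Rightarrow\bigvee_i \mathrm{dist}_{\le i}(v,b_i)\Bigr)\Bigr].
$$

The length of this sentence is bounded by a function of $d$. ∎

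## 3 Negative results

We prove the following two theorems. Apart from the words "bipartite 2-degenerate", both are due to Kobayashi and Otachi [11].

**Theorem 3.1.** *Graph Burning is W[2]-complete parameterized by $k$, even on connected bipartite 2-degenerate graphs.*

**Theorem 3.2.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, Graph Burning has no polynomial kernel parameterized by vertex cover number, even on connected graphs.*

An instance of Set Cover consists of a set $U$, a family $\mathcal S$ of subsets of $U$, and an integer $s$. The question is whether at most $s$ members of $\mathcal S$ cover $U$. This problem is W[2]-complete parameterized by $s$ [5]. We may assume that $\bigcup\mathcal S=U$ and $1\le s\le|\mathcal S|$.

Set $r=s+1$ and $k=2r$. We build a graph $G$ from the vertex set $U\cup\{z\}$, whose members we call *terminals* (see Figure 1).

- For each $S\in\mathcal S$, add a vertex $v_S$ and join it to each terminal in $S\cup\{z\}$ by a new path of length $r$. These paths form the *spider* $T_S$.
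- Attach to $z$ pendant paths $P_0,\dots,P_{r-1}$ of length $k$ and one pendant path $P_r$ of length $k-1$. Let $t_j$ be the other end of $P_j$.

```
t_0 --------(k)----+                +---(r)--- u
  ...              |                |
t_{r-1} ----(k)----z ------(r)----- v_S
                   |                |
t_r -------(k-1)---+                +---(r)--- u'
```

*Figure 1. The pendant paths and the spider of a set $S=\{u,u'\}$. Numbers in parentheses are path lengths.*

A path between two distinct terminals contains two whole legs of some spider. Therefore,

$$\text{a path of length less than } k \text{ contains at most one terminal.}\tag{$*$}$$

**Lemma 3.3.** *At most $s$ members of $\mathcal S$ cover $U$ if and only if $G$ has a burning sequence of length $k$.*

*Proof.* ($\Rightarrow$) List a cover as $S_r,\dots,S_{k-2}$, repeating sets if necessary; this list has $k-1-r=s$ entries. Set

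$$b_i=t_i\ \ (0\le i<r),\qquad b_i=v_{S_i}\ \ (r\le i\le k-2),\qquad b_{k-1}=z.$$

The ball $N_{k-1}[z]$ contains every vertex outside $U\cup\{t_0,\dots,t_{r-1}\}$. The vertices $t_0,\dots,t_{r-1}$ are in the sequence. Finally, $S_i\subseteq N_i[v_{S_i}]$ for $i\ge r$, so $U$ is covered as well.

($\Leftarrow$) Let $(b_0,\dots,b_{k-1})$ be a burning sequence. Each set $N_{k-1}[t_j]$ contains some $b_i$. These $r+1$ sets are

$$V(P_0)\setminus\{z\},\ \dots,\ V(P_{r-1})\setminus\{z\},\ V(P_r),$$

and they are pairwise disjoint. Thus the set $I$ of indices $i$ for which $b_i$ lies on no pendant path has size at most $k-(r+1)=s$. For each $i\in I$, choose $S_i\in\mathcal S$ such that $b_i$ lies in $T_{S_i}$.

We claim that these sets cover $U$. Given $u\in U$, take a path $Q$ of length less than $k$ from some $b_i$ to $u$. By $(*)$, the only terminal on $Q$ is its last vertex $u$. In particular, $Q$ avoids $z$, so $i\in I$. A path can leave a spider only at a terminal, so $Q$ stays in $T_{S_i}$. Hence $u\in S_i$. ∎

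*Proof of Theorem 3.1.* The construction takes polynomial time and $k=2s+2$, so Lemma 3.3 gives W[2]-hardness. The graph $G$ is connected. It is bipartite because every edge joins vertices whose distances from $z$ differ by one. It is 2-degenerate because, as $r\ge2$, no two vertices of degree at least $3$ are adjacent.

For membership in W[2], we use Janssen's reduction [9]. Given a graph with vertex set $V$ and an integer $k$, take the universe $V\sqcup\{0,\dots,k-1\}$ and the sets $N_i[v]\cup\{i\}$ for $v\in V$ and $0\le i<k$. A cover by at most $k$ sets uses exactly one set for each $i$. Such a cover therefore exists if and only if a burning sequence of length $k$ does. ∎

For Theorem 3.2, we replace $z$ by many copies, each of which encodes an instance of Vertex Cover.

*Proof of Theorem 3.2.* Consider Vertex Cover instances $(F_1,s),\dots,(F_m,s)$ on a common vertex set $\{1,\dots,n\}$, with $1\le s<n$. By the cross-composition theorem [2], it suffices to construct in polynomial time one instance of Graph Burning that has vertex cover number $n^{O(1)}$ and is a yes instance exactly when some $(F_h,s)$ is.

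Let $U$ be the set of all two-element subsets of $\{1,\dots,n\}$. Let $\mathcal S$ consist of the stars $\{u\in U: x\in u\}$ for $1\le x\le n$ and the singletons $\{u\}$ for $u\in U$. Then $(F_h,s)$ is a yes instance if and only if at most $s$ members of $\mathcal S$ cover $E(F_h)$.

Construct $(G,k)$ from $(U,\mathcal S,s)$ as above. The spider $T_{\{u\}}$ is a path of length $k$ from $z$ to $u$; let $a_u$ be its vertex at distance $2$ from $z$. Obtain $G'$ by replacing $z$ with pairwise nonadjacent twins $z_1,\dots,z_m$ and then adding the edge $z_ha_u$ whenever $u\notin E(F_h)$. The graph $G'$ is connected, and its $n^{O(1)}$ other vertices form a vertex cover.

In $G-z$, the distance to $u\in U$ is $k-2$ from $a_u$, and it is at least $k-1$ from every other $a_{u'}$ and from every former neighbor of $z$. Considering the last twin on a path, we obtain the following.

> $(**)$ If a path of length less than $k$ in $G'$ ends at $u\in U$ and meets a twin, then it has length $k-1$ and starts at a twin $z_h$ with $u\notin E(F_h)$.

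Suppose that at most $s$ sets cover $E(F_h)$. Use the sequence of Lemma 3.3 with $b_{k-1}=z_h$. The last ball now also contains all twins and $U\setminus E(F_h)$, so this is a burning sequence of $G'$.

Conversely, let $(b_0,\dots,b_{k-1})$ be a burning sequence of $G'$. Regard all twins as lying on $P_r$. The count in Lemma 3.3 is unchanged and yields at most $s$ sets $S_i$. Choose $h$ with $b_{k-1}=z_h$ if $b_{k-1}$ is a twin, and arbitrarily otherwise. For $u\in E(F_h)$, take a path of length at most $i$ from some $b_i$ to $u$. By $(**)$ it meets no twin, so it is a path of $G-z$. The last paragraph of the proof of Lemma 3.3 gives $u\in S_i$. Thus $(F_h,s)$ is a yes instance. ∎

Kobayashi and Otachi [11] deduce from [8] that Graph Burning parameterized by $k$ is fixed-parameter tractable on nowhere dense classes. Our reduction gives a converse, in the manner of the result of Drange et al. [6] on distance-$r$ domination.

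Let $\mathcal C$ be a subgraph-closed class that is not nowhere dense. It is known that for some $q\ge1$, the class $\mathcal C$ contains every graph obtained from a simple graph by replacing each edge with a path of length $q$ [7]; see also [6].

Adding a new element and its singleton to a Set Cover instance, and increasing $s$ by one, preserves the answer. After fewer than $q$ such steps, $q$ divides $r$. If we extend $P_r$ by one edge, then all legs and pendant paths of $G$ have lengths divisible by $q$, so the extended graph belongs to $\mathcal C$. Hence so does its subgraph $G$, and Lemma 3.3 gives the following.

**Corollary 3.4.** *Graph Burning parameterized by $k$ is W[2]-hard on every subgraph-closed class that is not nowhere dense.*
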